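\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal O}
\newcommand{\GG}{\mathcal G}
\newcommand{\KP}{K_{P/B}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Minimal slope of double cover fibrations]{The minimal slope of double cover fibrations of every type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the smallest possible slope of a fibration of genus $g$ carrying an involution with quotient of genus $\gamma$, for all $g$ and $\gamma$. Cornalba and Stoppino had done this for $g\geq 4\gamma+1$. For $2\gamma\leq g\leq 4\gamma$ the minimum is $4(g-1)/(\gamma+\lceil g/2\rceil)$, except when $g=4\gamma$ or $g=4\gamma-2\geq 10$. In these two cases it is slightly smaller, and we compute it as well. We also show that the bound of Cornalba and Stoppino for $g=4\gamma+1$ holds without a global involution.
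\end{abstract}

\maketitle

\section*{Introduction and preliminaries}

We work over $\mathbb C$. By a \emph{fibration} we mean a surjective morphism $f\colon X\to B$, with connected fibers, from a smooth projective surface to a smooth curve. Its genus $g$ is that of a general fiber, and it is \emph{relatively minimal} when no fiber contains a $(-1)$-curve. A curve on $X$ is \emph{vertical} if it lies in a fiber and \emph{horizontal} otherwise. The \emph{degree} of a divisor is its intersection number with a fiber.

\subsubsection*{Relative invariants and slope}

Let $f$ be relatively minimal of genus $g\geq 2$. Its relative dualizing sheaf $\omega_f$ is nef, and $\chi_f=\deg f_*\omega_f$ is positive unless $f$ is locally trivial. The \emph{slope} is the quotient $\mathrm s(f)=\omega_f^2/\chi_f$. Xiao \cite{X} and Cornalba and Harris \cite{CH} proved the \emph{slope inequality}
\begin{equation}\label{slope}
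\omega_f^2\geq \frac{4(g-1)}{g}\,\chi_f .
\end{equation}
We shall use two refinements in low genus. If the general fiber is non-hyperelliptic of genus $4$, then $\mathrm s(f)\geq 24/7$ \cite{Ch,K}. If it has genus $5$ and is neither hyperelliptic nor trigonal, then $\mathrm s(f)\geq 4$ \cite{K}.

\subsubsection*{Double covers}

As in \cite{CS}, a relatively minimal fibration of genus $g\geq2$ is a \emph{double fibration of type $(g,\gamma)$} if its general fiber has an involution with quotient of genus $\gamma$. It is a \emph{double cover fibration} if this involution is induced by one of $X$. The Hurwitz formula forces $g\geq 2\gamma-1$.

Barja \cite{BPhD} conjectured that double cover fibrations with $g\geq 4\gamma+1$ satisfy
\begin{equation}\label{CSbound}
\mathrm s(f)\geq \frac{4(g-1)}{g-\gamma},
\end{equation}
and he treated the case $\gamma=1$ in \cite{B}. The conjecture was proved by Cornalba and Stoppino \cite{CS}. Their bound is sharp, and for $g>4\gamma+1$ it applies to all double fibrations. Examples of Barja, reproduced in \cite{CS}, violate \eqref{CSbound} with $g<4\gamma$; they do not cover $g=4\gamma$.

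For $g\leq 4\gamma$ several estimates are available. Barja and Zucconi \cite{BZ} obtain the lower bound $4$ when $g\geq 2\gamma+11$, and Stoppino \cite{S} obtains \eqref{CSbound} when $g\geq 2\gamma+1$ and the quotient fibration is locally trivial. The closest result we know of is due to Lu and Zuo \cite[Section 4]{LZ}. With $r=g+1-2\gamma$, it reads
$$
\mathrm s(f)\geq\frac{4(g-1)(3g+1-4\gamma)}{r^2+4\gamma(2g+1-3\gamma)}
\qquad\text{if } r^2\geq 2(2g+1-3\gamma).
$$

In this paper we determine the minimal slope of a double cover fibration of any type, with no restriction on the singular fibers (Theorem \ref{main}). For $g\leq 2\gamma+1$ it is given by \eqref{slope}. In the remaining range $2\gamma+2\leq g\leq 4\gamma$ it is
$$
\begin{array}{cl}
\dfrac{8(g-1)}{g+2\gamma+1}&\text{if $g$ is odd},\\[3mm]
\dfrac{8(g-1)}{g+2\gamma}&\text{if $g$ is even and $g\leq 4\gamma-4$},\\[3mm]
\dfrac{8(8\gamma^2-20\gamma+11)}{12\gamma^2-25\gamma+8}&\text{if $g=4\gamma-2$},\\[3mm]
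\dfrac{8(4\gamma-1)(2\gamma-1)}{\gamma(12\gamma-5)}&\text{if $g=4\gamma$}.
\end{array}
$$
For instance, along $g=3\gamma$ the minimum tends to $24/5$, while the bound of Lu and Zuo tends to $60/13$. The last line shows that \eqref{CSbound} fails at $g=4\gamma$ for every $\gamma\geq1$. We also prove \eqref{CSbound} for all double fibrations with $g=4\gamma+1$ (Theorem \ref{double}), removing the extra hypothesis made in \cite{CS}.

The proof starts from the reduction to the quotient fibration used in \cite{CS}. We then show that a branch curve of small canonical degree forces the quotient away from equality in \eqref{slope}. For this we combine the method of Xiao \cite{X} with Zariski decompositions. This suffices for odd $g$. For even $g$ one has to exploit parity. When the quotient is not hyperelliptic we use the second multiplication map, as in \cite{K,LZ}. When it is hyperelliptic we use a version of the bundle of conics of Casnati and Ekedahl \cite{CE}. The idea of bounding slopes through the maximal subbundle of this bundle along a ruling appears in the work of Beorchia and Zucconi \cite{BeZ} on tetragonal fibrations.

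Section \ref{red} sets up the reduction. Sections \ref{heights} and \ref{hyp} contain the estimates, and section \ref{bound} the two theorems. The fibrations attaining the bounds are constructed in section \ref{examples}.

\section{Reduction to the quotient fibration}\label{red}

Let $f$ be a double cover fibration of type $(g,\gamma)$ with $\gamma\geq 2$, and set
$$
n=\gamma-1,\qquad r=g+1-2\gamma,\qquad A=4\gamma-g .
$$
Thus $g-1=2n+r$ and $A=2n+3-r$. We recall the construction of \cite[Section 2]{CS}. There are a relatively minimal fibration $\alpha\colon Y\to B$ of genus $\gamma$ and a reduced divisor $R\in|2L|$ on $Y$, with $L$ of degree $r$, such that $X$ is obtained by contracting $(-1)$-curves on the canonical resolution of the associated double cover. Let $K$ be the class of $\omega_\alpha$. If $\epsilon'$ is the number of contractions, then
\begin{equation}\label{resolution}
\begin{aligned}
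\omega_f^2&=2(K+L)^2-2\textstyle\sum (k_i-1)^2+\epsilon',\\
\chi_f&=2\chi_\alpha+\tfrac12 L\cdot(K+L)-\tfrac12\textstyle\sum k_i(k_i-1).
\end{aligned}
\end{equation}
Here the $k_i\geq1$ are the integral parts of half the multiplicities met in the resolution. The singularities of $R$ are \emph{negligible} when all $k_i$ equal $1$.

Let $\Gamma$ be a general fiber of $\alpha$, and put
$$
h=\frac{K^2}{4n},\qquad \delta=\gamma h-\chi_\alpha,\qquad H=\frac{K-h\Gamma}{n}.
$$
Then $H^2=0$ and $H\cdot\Gamma=2$, and $\delta\geq0$ by \eqref{slope}. Write
$$
L\equiv\frac r2H+y\Gamma+Z,\qquad Z\cdot H=Z\cdot\Gamma=0,\qquad z=-Z^2 .
$$
The index theorem gives $z\geq 0$. We have $K\cdot L=rh+2ny$, and
\begin{equation}\label{invariants}
\begin{aligned}
2(K+L)^2&=4(g-1)(h+y)-2z,\\
2\chi_\alpha+\tfrac12L\cdot(K+L)&=\left(2\gamma+\tfrac r2\right)h+(n+r)y-\tfrac z2-2\delta .
\end{aligned}
\end{equation}

\begin{lemma}\label{Phi}
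Let $N=\gamma+(g+\tau)/2$, where $\tau$ is a real number such that $0<N\leq g-1$. Suppose that at least $\epsilon$ connected components of $R$ are vertical $(-2)$-curves. Set $\eta=\frac{r-3-\tau}{2(g-1)}$ and
$$
\Phi_\tau=(A+\tau)y+\eta\Big(z-\frac\epsilon2\Big)+4\delta+\frac\epsilon2-(1-\tau)h .
$$
Then $\frac{N}{2(g-1)}\,\omega_f^2-2\chi_f\geq\Phi_\tau$. The inequality is strict if $R$ has a non-negligible singularity.
\end{lemma}

\begin{proof}
Each of these components gives a $(-1)$-curve on the double cover, so $\epsilon'\geq\epsilon$. As $N\leq g-1$, every $k_i\geq2$ in \eqref{resolution} contributes positively to the left-hand side. It remains to substitute \eqref{invariants}.
\end{proof}

\section{The canonical degree of the branch curve}\label{heights}

Let $\mu_1\geq\dots\geq\mu_\gamma\geq0$ be the Harder--Narasimhan slopes of $\alpha_*\omega_\alpha$, counted with multiplicity. For $t<\mu_1$, let $\mathcal E_t$ be the largest piece of the filtration whose slopes exceed $t$, and let $Z_t$ be the fixed divisor of $\alpha^*\mathcal E_t\to\omega_\alpha$. By \cite{X}, the class $K-Z_t-t\Gamma$ is nef.

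\begin{proposition}\label{gap}
If $2\leq r\leq2\gamma$, then
$$
2ny\geq-2\delta+(r-2)\max\{\mu_1-h,0\}+\beta,
$$
where $\beta=0$ if $\Gamma$ is hyperelliptic and $\beta=\mu_2-\mu_\gamma$ otherwise.
\end{proposition}

\begin{proof}
If $\alpha$ is locally trivial, this just says that $K\cdot L\geq0$. Otherwise $K-t\Gamma$ is big for $0\leq t<\mu_1$. Let $K_t^++\sum_C\nu_C(t)C$ be its Zariski decomposition. The derivative of the volume of $K-t\Gamma$ is $-2K_t^+\cdot\Gamma$ (see \cite[Section 6]{LM}), and $K_t^+\cdot\Gamma\leq2n$. Hence
\begin{equation}\label{volume}
\int_0^{\mu_1}K_t^+\cdot\Gamma\,dt\leq2n\min\{h,\mu_1\}.
\end{equation}
Since the negative part is minimal and $Z_t$ is integral, $Z_t\geq\sum\lceil\nu_C(t)\rceil C$. Clifford's theorem then gives
\begin{equation}\label{clifford}
2\rk\mathcal E_t\leq2+K_t^+\cdot\Gamma-\sum_C\big(\lceil\nu_C(t)\rceil-\nu_C(t)\big)\,C\cdot\Gamma .
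\end{equation}
If $\Gamma$ is not hyperelliptic and $\mu_\gamma\leq t<\mu_2$, Clifford's inequality is strict, and we may subtract $1$ from the right-hand side.

Let $C$ be a horizontal curve, and $h_C=K\cdot C/\Gamma\cdot C$. The function $\nu_C$ is convex, vanishes at $0$, and is positive for $t>h_C$. Cut the interval where it is positive at the points where it takes integral values. On each piece $\nu_C$ starts at an integer $k$ and stays below $k+1$, so by convexity its mean is at most $k+\frac12$. Therefore
$$
\int_0^{\mu_1}\big(\lceil\nu_C\rceil-\nu_C\big)\,dt\geq\frac{\mu_1-h_C}{2}.
$$
Integrate \eqref{clifford} over $[0,\mu_1)$, keeping in the sum only the horizontal components of $R$. As $R$ is reduced and $K$ is nef, we find
$$
2\chi_\alpha\leq2\mu_1+2n\min\{h,\mu_1\}-r\mu_1+K\cdot L-\beta .
$$
In other words, $2ny+2\delta-\beta$ is at least $(r-2)(\mu_1-h)$ when $\mu_1\geq h$, and at least $(2\gamma-r)(h-\mu_1)$ when $\mu_1\leq h$.
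\end{proof}

\begin{proposition}\label{nonhyp}
Suppose that $g$ is even, $2\gamma+2\leq g\leq4\gamma$, and $\Gamma$ is not hyperelliptic. Then $Ay+4\delta\geq h$.
\end{proposition}

\begin{proof}
Recall that $\deg\alpha_*\omega_\alpha^2=K^2+\chi_\alpha$.

Let first $\gamma=3$. The map $\Sym^2\alpha_*\omega_\alpha\to\alpha_*\omega_\alpha^2$ is generically an isomorphism, so $K^2\geq3\chi_\alpha$, that is, $3\delta\geq h$. The degree of $Z_t$ is at most $0$, $1$, $4$ for $t<\mu_3$, $t<\mu_2$, $t<\mu_1$ respectively, and $h_C\geq t$ if $C\not\subset Z_t$. Since $r\geq3$, this gives
$$
K\cdot R\geq\mu_3+3\mu_2+(2r-4)\mu_1\geq\tfrac{2r}3\chi_\alpha .
$$
Thus $y\geq-r\delta/12$, and we conclude because $Ar\leq12$.

Now let $\nu=\gamma-2\geq2$, and set
$$
a=\mu_1-h,\quad b=\mu_2-h,\quad c'=h-\mu_{\gamma-1},\quad c=h-\mu_\gamma ,
$$
so that $a\geq b\geq-c'\geq-c$. We claim that
\begin{align}
a&\leq c,\label{n1}\\
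b+c'+3c&\leq4\delta+a,\label{n2}\\
\nu h&\leq3\delta+a+\nu c'+(\nu-1)c,\label{n3}\\
c'+c&\leq\delta+a+(\nu-1)b.\label{n4}
\end{align}
The first two are Xiao's inequalities \cite{X}
$$
K^2\geq2n(\mu_1+\mu_\gamma),\qquad K^2\geq\sum_{i=1}^\gamma(d_i+d_{i+1})(\mu_i-\mu_{i+1}).
$$
Here $\mu_{\gamma+1}=0$, and by Clifford's theorem we may take $d_1=0$, $d_i=2i-1$ for $1<i<\gamma$, and $d_\gamma=d_{\gamma+1}=2n$.

For \eqref{n3}, refine the filtration to a full flag $(V_i)$ in $H^0(\Gamma,\omega_\Gamma)$. The product $V_iV_j$ lies in the part of $\alpha_*\omega_\alpha^2$ with slopes at least $\mu_i+\mu_j$, and has dimension at least $i+j-1$. By Max Noether's theorem $\dim V_\gamma V_\gamma=3\gamma-3$, so $\dim V_{\gamma-1}V_\gamma\geq3\gamma-4$. The chain $V_1V_1\subset V_1V_2\subset V_2V_2\subset\cdots$ thus yields
$$
K^2+\chi_\alpha\geq4\chi_\alpha-\mu_1-\mu_\gamma+\nu(\mu_{\gamma-1}+\mu_\gamma),
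$$
which is \eqref{n3}. Finally, \eqref{n4} restates $\chi_\alpha\leq\mu_1+(\nu-1)\mu_2+\mu_{\gamma-1}+\mu_\gamma$.

By \eqref{n1} we have $c\geq0$. Adding \eqref{n3}, \eqref{n4} and $\nu-1$ times \eqref{n2}, we get
$$
\nu h\leq4\nu\delta+(\nu+1)a-(2\nu-1)c\leq4\nu\delta .
$$
So $4\delta\geq h$, which settles the case $A=0$. Next, $a\geq-\delta$ because $\gamma\mu_1\geq\chi_\alpha$, and hence \eqref{n2} gives $c'\leq c\leq2\delta+a$. The sum of \eqref{n3} and \eqref{n4} can be written as
$$
\nu(2\delta+a+b+c-h)\geq(\nu-2)(2\delta+a-c')+(b+c')+2(c-c'),
$$
and the right-hand side is non-negative. If $A>0$, Proposition \ref{gap} now gives $2ny+4\delta\geq2\delta+a+b+c\geq h$. Since $0<A\leq2n$, the assertion is a convex combination of this and $4\delta\geq h$.
\end{proof}

\section{Hyperelliptic quotients}\label{hyp}

Throughout this section $\Gamma$ is hyperelliptic. Unless otherwise stated, $r\geq0$ is arbitrary.

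\subsubsection*{The ruled surface}

Let $\widehat Y\to Y$ be the blow-up of the isolated fixed points of the hyperelliptic involution, and let $e$ be their number. The quotient of $\widehat Y$ is a smooth surface ruled over $B$. The branch curve lies in a system $|2W|$ and contains the images $C_1,\dots,C_e$ of the exceptional curves, which are disjoint $(-2)$-curves. Put $C=\sum C_i$. The class $K$ descends to the sum of the relative canonical class and $W-\frac12C$.

Let $E$ be a vertical $(-1)$-curve on the quotient with $K\cdot E=0$. Then $C\cdot E$ is even. If it were positive, there would be a fiber $C_i+2E+C_j$, on which $K$ has degree $0$; this is absurd. So $E$ misses $C$, and we may contract it without affecting the above description. Repeating, we reach a smooth surface $P$ on which
$$
K=\KP+W-\tfrac12C
$$
is nef, and positive on every vertical $(-1)$-curve. The map $\pi\colon\widehat Y\to P$ factors through a finite double cover $Y_1\to P$. The morphism $\phi\colon\widehat Y\to Y_1$ is crepant, so it is a minimal resolution of rational double points. Near its exceptional curves $\widehat Y\to Y$ is an isomorphism.

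We keep the names $K$, $H$, $\Gamma$ for the corresponding classes on $P$. There, $H^2=0$ and $H\cdot\Gamma=1$. For a class $D$ on $P$, let $D^\perp$ be its component orthogonal to $H$ and $\Gamma$. On such components we write $\langle\ ,\ \rangle$ and $|\ |$ for the scalar product and norm given by minus the intersection form. If $D$, $D'$ have degrees $d$, $d'$, then
\begin{equation}\label{product}
D\cdot D'=d\,H\cdot D'+d'\,H\cdot D-\langle D^\perp,D'^\perp\rangle .
\end{equation}

A reducible fiber of a ruling contains either two $(-1)$-curves or a multiple one. So $P$ can be blown down to a $\mathbb P^1$-bundle by contracting, at each step, a curve on which $H$ has degree at most $\frac12$. Let $E_1,\dots,E_\ell$ be the total transforms of these curves, and put
$$
p_i=H\cdot E_i,\qquad q_i=1-p_i,\qquad m=\sum p_iq_i,\qquad\kappa=\KP^\perp .
$$
Then $0<p_i\leq\frac12$ and $np_i=K\cdot E_i\in\frac12\mathbb Z$. Call $i$ \emph{integral} if $np_i\in\mathbb Z$, and \emph{fractional} otherwise. The $E_i^\perp$ form an orthonormal basis. In it, $D^\perp$ has coordinates $dp_i-D\cdot E_i$, and $\kappa$ has coordinates $\kappa_i=1-2p_i$.

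\begin{lemma}\label{lattice}
There are at most $2e$ fractional indices, and
$$
|\kappa|^2=\ell-4m,\quad H\cdot\KP=m,\quad4\delta=2nm+e,\quad3\ell\leq4(n+1)m+2e .
$$
If $D$ and $D'$ have degrees $d$, $d'$ and are nef on the fibers, then
\begin{equation}\label{fibernef}
\langle D^\perp,\kappa\rangle\leq dm,\qquad D\cdot D'\leq d\,H\cdot D'+d'\,H\cdot D+dd'm .
\end{equation}
\end{lemma}

\begin{proof}
An index is fractional exactly when $C\cdot E_i$ is odd, and $\sum(C\cdot E_i)^2=-C^2=2e$. The first equality is immediate, and the second follows from it and $\KP^2=-\ell$. The third follows from
$$
2\chi_\alpha=W\cdot(\KP+W)=2nh-\tfrac e2-(nm-2h).
$$
For integral $i$ we have $\frac1n\leq p_i\leq\frac12$, so $4(n+1)p_iq_i\geq3$. For fractional $i$ we have $p_i\geq\frac1{2n}$, so $4(n+1)p_iq_i\geq2$. Summing gives the bound on $3\ell$. Finally, the coordinates of $D^\perp$ lie in $[-dq_i,dp_i]$, and $0\leq\kappa_i\leq q_i$; this gives \eqref{fibernef}.
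\end{proof}

\subsubsection*{The branch curve}

We pull $L$ and $R$ back to $\widehat Y$ without changing their names. From now on, $\epsilon$ is the number of $\phi$-exceptional curves that are connected components of $R$. Let
$$
\Lambda=\tfrac12\pi_*R=\Lambda_h+\Lambda_v,
$$
where the summands come from the horizontal and vertical parts of $R$ on $Y$. When a line bundle is needed, $\Lambda$ stands for the divisor class $\pi_*L$. Both summands are orthogonal to every $C_i$, and $\Lambda_h$ is nef on the fibers. Away from $C$, the coefficients of $\Lambda$ are at most $1$.

The class $L-\frac12\pi^*\Lambda$ is orthogonal to all classes coming from $P$, and has intersection $-1$ with each of the $\epsilon$ curves above. Writing $-\zeta$ for its square, we get
\begin{equation}\label{zeta}
z=\zeta+\tfrac12|\Lambda^\perp|^2,\qquad\zeta\geq\tfrac\epsilon2 .
\end{equation}
Set $G=2W-\Lambda$. It has degree $A+1$. Since $H\cdot W=h-m$ and $H\cdot\Lambda=2y$,
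\begin{equation}\label{Gsquare}
G^2=4(A+1)(h-y-m)-|G^\perp|^2,\qquad|G^\perp|^2=|\Lambda^\perp+2\kappa|^2+2e .
\end{equation}
We need two estimates for $|G^\perp|^2$.

\begin{lemma}\label{first}
We have $|\Lambda_v^\perp|^2\leq3\ell$, and
\begin{equation}\label{L}
|G^\perp|^2\leq|\Lambda^\perp|^2+4(2n+r-4)m+\left(6+\tfrac4n\right)e .
\end{equation}
\end{lemma}

\begin{proof}
Removing the $C_i$ from $\Lambda_v$ does not increase its self-intersection. So $-\Lambda_v^2$ is at most the sum of $-E^2$ over all vertical curves $E$. Each blow-up increases this sum by at most $3$, which proves the first claim.

For a vertical curve $E$ we have $\langle E^\perp,\kappa\rangle=2+E^2-2H\cdot E$. This is positive only if $E$ is a $(-1)$-curve with $H\cdot E<\frac12$. In that case $E=E_i$ for some $i$, and the value is $\kappa_i$. If $i$ is fractional, $E$ meets some $C_j$. Two such curves $E$, $E'$ cannot meet the same $C_j$, for $E+C_j+E'$ would be a fiber of $H$-degree less than $1$. Applying \eqref{fibernef} to $\Lambda_h$, we obtain
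$$
\langle\Lambda^\perp,\kappa\rangle+|\kappa|^2\leq rm+e+\sum_{\text{integral}}\kappa_i(1+\kappa_i)+\sum_{\text{fractional}}\kappa_i^2 .
$$
A term of the first sum equals $2q_i\kappa_i\leq2(n-2)p_iq_i$. A term of the second is at most $2(n-2)p_iq_i+\frac1{2n}$, because $2np_iq_i\geq1-\frac1{2n}$. Now use \eqref{Gsquare}.
\end{proof}

Put $J=\KP+\Lambda$ and $u=H\cdot J=2y+m$.

\begin{lemma}\label{second}
Let $r\geq3$. Then $J$ has a Zariski decomposition $J^++J^-$, and $J^-$ is vertical. Set $u^\pm=H\cdot J^\pm$ and $\xi^\pm=(J^\pm)^\perp$. Then $u^\pm\geq0$, and
\begin{gather}
(J^+)^2+|\xi^+|^2=2(r-2)u^+,\qquad\KP\cdot J^+\geq-2u^+,\label{Jplus}\\
|G^\perp|^2\leq|\xi^+|^2+2ru^-+(20n+2r-20)m+12e .\label{E}
\end{gather}
\end{lemma}

\begin{proof}
Let $\Theta$ be $2/r$ times the horizontal part of $\Lambda$. Blow $P$ down to a $\mathbb P^1$-bundle $P_0$, this time contracting curves on which $\Theta$ has degree at most $1$. On $P_0$ we have $K_{P_0/B}+\Theta\equiv x\Gamma$ and $\Theta^2=4x$ for some $x$. If $x<0$, some component $S$ of $\Theta$ has $S^2<0$. Then
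$$
0>(K_{P_0/B}+\Theta)\cdot S\geq(K_{P_0/B}+S)\cdot S,
$$
against the adjunction and Hurwitz formulas. So $x\geq0$. By the choice of contractions, $\KP+\Theta$ is numerically equivalent to an effective divisor, and hence so is $J$.

Now contract the vertical components of $J^-$, obtaining a normal surface $P'$. If $J^-$ had horizontal components, one of their images $S$ would satisfy $S^2<0$ and
$$
0>(K_{P'/B}+\Lambda)\cdot S\geq(K_{P'/B}+S)\cdot S .
$$
This is again impossible, as the different is effective \cite[Section 4.1]{Kol}. So $J^-$ is vertical and $u^-\geq0$. Formulas \eqref{product} and \eqref{fibernef} give \eqref{Jplus}, and therefore $u^+\geq0$.

From $J^+\cdot J^-=0$ we get $\langle\xi^+,\xi^-\rangle=(r-2)u^-$ and
$$
|\xi^-|^2=-J\cdot J^-\leq-(\KP+\Lambda_v)\cdot J^-=2u^-+\langle\kappa+\Lambda_v^\perp,\xi^-\rangle .
$$
It follows, using Lemmas \ref{lattice} and \ref{first}, that
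$$
\begin{aligned}
|\xi^-+\kappa|^2&\leq4u^-+2\langle2\kappa+\Lambda_v^\perp,\xi^-\rangle-|\xi^-|^2+|\kappa|^2\\
&\leq4u^-+|2\kappa+\Lambda_v^\perp|^2+|\kappa|^2\leq4u^-+9|\kappa|^2+6\ell\\
&\leq4u^-+(20n-16)m+10e .
\end{aligned}
$$
Since $\Lambda^\perp+2\kappa=\xi^++(\xi^-+\kappa)$ and $\langle\xi^+,\kappa\rangle\leq(r-2)m$, we obtain \eqref{E}.
\end{proof}

\subsubsection*{Two bundles of rank two}

For a rank two bundle $\mathcal V$ on $P$, write $\Delta(\mathcal V)=c_1^2-4c_2$. Any saturated line subsheaf $\OO(S)\subset\mathcal V$ satisfies
\begin{equation}\label{sub}
(2S-c_1(\mathcal V))^2\geq\Delta(\mathcal V).
\end{equation}
Let $U$ and $U_2$ be the double duals of $\pi_*\OO(L)$ and $\pi_*\OO(2L)$. Their determinants are $\Lambda-W$ and $2\Lambda-W$. By Riemann--Roch, the inequality $\chi(U)\geq\chi(\OO(L))$ reads
\begin{equation}\label{discU}
\Delta(U)\geq W^2-2\zeta .
\end{equation}
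Let $\rho\in H^0(U_2)$ be the equation of $R$. Multiplication $\Sym^2U\to U_2$ is onto outside a finite set, and comparing determinants shows that its kernel is $\OO(-G)$. Let $\GG\subset\Sym^2U\oplus\OO_P$ be the sheaf of pairs $(Q,d)$ such that $Q$ maps to $d\rho$. It is reflexive, hence locally free, and there is an exact sequence
$$
0\to\OO(-G)\to\GG\to\mathcal I\to0,
$$
where $\mathcal I\subset\OO_P$ is an ideal of finite colength.

\begin{lemma}\label{conics}
$\Delta(\GG)\geq G^2-4\epsilon$.
\end{lemma}

\begin{proof}
We must show that $\mathcal I$ has colength at most $\epsilon$. Let $\mathsf E$ be the sum of the $\epsilon$ curves. Starting from $L$, subtract the components of $\mathsf E$, and go on subtracting $\phi$-exceptional curves on which the current divisor is negative. Each step preserves the direct image under $\phi$ and does not decrease the self-intersection. So the process ends with a $\phi$-nef divisor $L'$ such that $L'^2\geq L^2$. The divisor $2L-\mathsf E$ is also $\phi$-nef. Indeed, for an exceptional curve $E$ the number $R\cdot E$ is even and at least $-2$, with equality only if $E\subset\mathsf E$.

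As the singularities are rational, $\phi$-nef line bundles are $\phi$-generated and have no higher direct images \cite[Theorem 12.1]{Li}. Locally on $Y_1$, two sections generate $\OO(L')$. Their Koszul complex and the vanishing of $R^1\phi_*\OO$ show that $\phi_*\OO(2L')$ is generated by products of sections of $\phi_*\OO(L)$. Since $\rho$ vanishes on $\mathsf E$, the colength of $\mathcal I$ is at most the length of $\phi_*\OO(2L-\mathsf E)/\phi_*\OO(2L')$. By Riemann--Roch, this length is
$$
\tfrac12\big((2L-\mathsf E)^2-4L'^2\big)\leq\tfrac12\big(\mathsf E^2-4L\cdot\mathsf E\big)=\epsilon .\qedhere
$$
\end{proof}

For the rest of this section, $g$ is even and $2\gamma+2\leq g\leq4\gamma$. So $r\geq3$ is odd and $A\geq0$ is even. Choose a saturated line subsheaf $\OO(-D)\subset\GG$ of maximal degree on the generic fiber, and put
$$
G'=G-2D,\qquad j=G'\cdot\Gamma,\qquad\vartheta=\frac j{r-2}.
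$$
The integer $j$ is odd and positive, so $\OO(-D)$ is not contained in $\OO(-G)$. The subsheaf is therefore given by a pair $(Q,d)$, where $d$ is the equation of an effective divisor $D$ and $Q\in H^0(\Sym^2U\otimes\OO(D))$. In particular $j\leq A+1$. From \eqref{Gsquare}, \eqref{sub} and Lemma \ref{conics} we get
\begin{equation}\label{master}
4(A+1)(h-y-m)\leq4\epsilon+|G^\perp|^2+G'^2 .
\end{equation}
The discriminant $\disc Q$ is a section of $2(\Lambda-W+D)=\Lambda-G'$.

\begin{lemma}\label{dichotomy}
If $\disc Q=0$, then $f$ is also a double cover fibration of type $(g,\gamma_1)$, with $g/2-\gamma\leq\gamma_1<\gamma$. If $\disc Q\neq0$, then $j\leq r$ and
\begin{equation}\label{Gprime}
G'^2\leq\vartheta(2-\vartheta)(J^+)^2+4\vartheta u^+ .
\end{equation}
\end{lemma}

\begin{proof}
Suppose $\disc Q=0$, and work on the generic fiber. There $Q=cv^2$, where $c$ is a binary form and $v$ is a nowhere vanishing section of a twist of $U$. From $d\rho=cv^2$ we get $\deg c\leq\deg d+r$, so
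$$
\deg cd\leq2\deg d+r\leq A+r=2\gamma+1 .
$$
The generic fiber of $f$ is birational to the fiber product over $\mathbb P^1$ of that of $\alpha$ with the curve $w^2=cd$. This curve has genus $\gamma_1<\gamma$. The Castelnuovo--Severi inequality gives $g\leq2\gamma+2\gamma_1+1$, and $g$ is even.

If $\disc Q\neq0$, then $\Lambda-G'$ is effective. Hence $j\leq r$ and, by \eqref{Jplus},
$$
G'\cdot J^+\leq\Lambda\cdot J^+\leq(J^+)^2+2u^+ .
$$
The class $G'-\vartheta J^+$ has degree zero, so its square is non-positive. This gives \eqref{Gprime}.
\end{proof}

For $g=4\gamma$ and $g=4\gamma-2$ we need the bundle $U$ as well.

\begin{lemma}\label{border}
Suppose that $A\in\{0,2\}$, $r\geq5$, $j=A+1$ and $\disc Q\neq0$. Put
$$
b=\gamma-A\geq1,\qquad t=\frac{4\epsilon+|G^\perp|^2}{4(A+1)},\qquad\bar\zeta=\zeta+\tfrac12|W^\perp|^2 .
$$
Then
\begin{equation}\label{I}
h\leq\frac{3r-5-A}{2(r-2)}\,u+t+\frac m2,
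\end{equation}
and at least one of the following holds:
\begin{enumerate}
\item[(a)] $h\leq(\gamma u+b\bar\zeta)/(\gamma+b)+(n+\frac12)m$;
\item[(b)] $(g,\gamma)=(10,3)$ and $h\leq(u+\bar\zeta)/3+2m$;
\item[(c)] $A=0$ and $(2\gamma+1)h\leq\gamma u+\bar\zeta+\gamma t+(\gamma+1)m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Here $\vartheta\leq1$, so \eqref{Gprime} gives $G'^2\leq2\vartheta(2r-2-j)u$. Together with \eqref{master}, this is \eqref{I}. The divisor $D$ is vertical, and inserting $G'^2\leq2(A+1)H\cdot G'$ in \eqref{master} shows that $H\cdot D\leq t$.

Let $v\colon\OO(S)\to U$ be a saturated line subsheaf of maximal degree on the generic fiber. View $v$ as a section of $L-\pi^*S$ on the smooth locus of $Y_1$, and let $\bar v$ be its conjugate. The norm $v\bar v$ defines a divisor $T\in|\Lambda-2S|$ of odd degree $k$. Since $2S-c_1(U)=W-T$, maximality gives $k\leq\gamma+1$. By \eqref{sub} and \eqref{discU} we have $2\zeta\geq W^2-(W-T)^2$, and so
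\begin{equation}\label{zetabar}
\bar\zeta\geq k(h-m)+(\gamma+1-k)\,H\cdot T .
\end{equation}
Write $T=T_h+T_v$ for the horizontal and vertical parts.

Suppose $k\geq3$. As $J^+\cdot T_h\geq0$, formula \eqref{fibernef} gives $H\cdot T\geq-k\big(\frac u{r-2}+m\big)$. Then \eqref{zetabar} yields
$$
h\leq\frac{n-1}{r-2}\,u+\frac{\bar\zeta}3+nm .
$$
The coefficient of $u$ is at most $\frac12$, so this implies (a) if $2b\geq\gamma$. Otherwise $(g,\gamma)=(10,3)$, and we have (b).

Suppose $k=1$. The image of $Q$ in the square of $U/\OO(S)$, twisted by $D$, is a section of $T+D-G$, a class of degree $-A$. If this section is not zero, then $A=0$ and its divisor is vertical. Hence $H\cdot T+t\geq H\cdot G=2h-u-m$, and \eqref{zetabar} gives (c).

If the section is zero, then $Q=vv'$ for a section $v'$ of $U(D-S)$. The square of $v\wedge v'$ is $\disc Q$, so $v\wedge v'$ defines a divisor $\Psi=\Psi_h+\Psi_v\in|\Lambda-W+D|$ of degree $b$. It does not contain $T_h$, since otherwise $d\rho=vv'$ would vanish twice along a horizontal curve. Taking anti-invariant parts in $d\rho\bar v^2=(v\bar v)(v'\bar v)$, we see that $d$ divides $(v\bar v)(v\wedge v')$. Thus $D\leq T_v+\Psi_v$, and therefore $H\cdot\Psi_h\leq u-h+H\cdot T_v$. By \eqref{fibernef},
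$$
0\leq\Psi_h\cdot T_h\leq u-h+b\,H\cdot T+bm .
$$
Eliminating $H\cdot T$ with \eqref{zetabar}, we get $(\gamma+b)h\leq\gamma u+b\bar\zeta+b(\gamma+1)m$, which implies (a).
\end{proof}

\section{The bound}\label{bound}

For $g\geq\max\{2,2\gamma-1\}$, define
$$
N(g,\gamma)=\begin{cases}
g&\text{if }g\leq2\gamma+1,\\
\gamma+(g+\tau)/2&\text{if }2\gamma+2\leq g\leq4\gamma,\\
g-\gamma&\text{if }g\geq4\gamma+1,
\end{cases}
$$
where
$$
\tau=\begin{cases}
1&\text{if $g$ is odd},\\
0&\text{if $g$ is even and }g\leq4\gamma-4,\\
(\gamma-2)/(8\gamma^2-20\gamma+11)&\text{if }g=4\gamma-2,\\
\gamma/(2\gamma-1)&\text{if }g=4\gamma.
\end{cases}
$$

\begin{theorem}\label{main}
Every double cover fibration $f$ of type $(g,\gamma)$ satisfies
\begin{equation}\label{ine}
\omega_f^2\geq\frac{4(g-1)}{N(g,\gamma)}\,\chi_f .
\end{equation}
For each type, equality is attained by a fibration which is not locally trivial. When $g$ is odd and $2\gamma+5\leq g\leq4\gamma-1$, equality holds if and only if $\alpha$ gives equality in \eqref{slope}, the singularities of $R$ are negligible, and $R\equiv rH$.
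\end{theorem}

\begin{proof}
Sharpness is shown in section \ref{examples}. By \eqref{slope} and \eqref{CSbound}, we may assume $2\gamma+2\leq g\leq4\gamma$. We argue by induction on $\gamma$. If $\gamma=1$, then $g=4$. A bielliptic curve of genus $4$ is not hyperelliptic, and \eqref{ine} is the bound $24/7$ quoted in the introduction. So let $\gamma\geq2$. Then $0\leq\tau\leq1$ and $N(g,\gamma)\leq g-1$. By Lemma \ref{Phi}, it is enough to prove that $\Phi_\tau\geq0$ or that $\Phi_0\geq0$.

Let $g$ be odd, so that $4\leq r\leq2\gamma$ and $0<A+1\leq2n$. Taking $\epsilon=0$, Proposition \ref{gap} gives
$$
\Phi_1=(A+1)y+\frac{r-4}{2(g-1)}z+4\delta\geq\frac{r-4}{2(g-1)}z+2\delta\geq0 .
$$
If $r\geq6$, equality in \eqref{ine} forces negligible singularities and $\delta=z=0$, and then $y=0$; that is, $R\equiv rH$. Conversely, under these conditions $K+L$ is nef on the fibers, so $\epsilon'=0$ and equality holds.

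Let $g$ be even. If $\Gamma$ is not hyperelliptic, then $\Phi_0\geq0$ by Proposition \ref{nonhyp}, again with $\epsilon=0$. So we may place ourselves in the setting of section \ref{hyp}. If $\disc Q=0$, we conclude by induction, because the $\gamma_1$ of Lemma \ref{dichotomy} satisfies
$$
N(g,\gamma_1)\leq\max\{g-\gamma_1,\ \gamma_1+(g+1)/2\}\leq\gamma+g/2 .
$$
From now on $\disc Q\neq0$.

\smallskip
\emph{First case: the hypotheses of Lemma \ref{border} fail.} Then $A\geq2$, and we show that $\Phi_0\geq0$. Put
$$
c=\frac{(A+1)(r-3)}{A+2r-3},\qquad\Omega=2(A+1)\big((2n+r-4)m+2e\big).
$$
By \eqref{zeta}, \eqref{master} and $4\delta=2nm+e$, it suffices to prove
\begin{equation}\label{goal}
|G^\perp|^2+G'^2\leq2(A^2-1)u+c\,|\Lambda^\perp|^2+\Omega .
\end{equation}
In each of \eqref{L} and \eqref{E}, the terms in $m$ and $e$ add up to at most $\Omega$. Let $c'=\max\{1-c,0\}$, and combine \eqref{L} and \eqref{E} with weights $1-c'$ and $c'$. In view of \eqref{Gprime}, we see that \eqref{goal} holds as soon as
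$$
\Sigma:=c'\big(|\xi^+|^2+2ru^-\big)+\vartheta(2-\vartheta)(J^+)^2+4\vartheta u^+\leq2(A^2-1)u .
$$
We check this by means of \eqref{Jplus}.
\begin{itemize}
\item If $A\geq4$ and $r\geq7$, then $c'=0$ and $\vartheta\leq2$. So $\Sigma\leq\big(4j+2\vartheta(2-j)\big)u\leq(4A+6)u$.
\item If $A\geq4$ and $r\leq5$, then $\Sigma\leq(2r-4+4\vartheta)u^++2ru^-\leq14u$.
\item If $A=2$ and $j=1$, then $1-c=\frac{7-2n}{4n+1}\leq\frac1{2n-1}=\vartheta\leq1$. So $\Sigma\leq(4+2\vartheta)u^++2r\vartheta u^-\leq6u$.
\end{itemize}
The only possibility left is $A=2$, $j=r=3$, $n=1$, and here we prove \eqref{goal} directly. All the $p_i$ equal $\frac12$, so $\kappa=0$. The divisor $V\in|\Lambda-G'|$ of $\disc Q$ is vertical, whence
$$
G'^2\leq\Lambda^2-2\Lambda_v\cdot V+V^2\leq\Lambda^2-\Lambda_v^2\leq12y-|\Lambda^\perp|^2+12m .
$$
Thus $|G^\perp|^2+G'^2\leq6u+6m+2e\leq6u+\Omega$.

\smallskip
\emph{Second case: the hypotheses of Lemma \ref{border} hold.} We show that $\Phi_\tau\geq0$. Write $M=8\gamma^2-20\gamma+11$. The constant $\eta$ of Lemma \ref{Phi} lies in $[0,\frac14]$, and
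$$
2\eta=\frac{4\gamma^2-7\gamma+2}{(4\gamma-1)(2\gamma-1)}\ \text{ if }A=0,\qquad2\eta=\frac{(\gamma-2)(4\gamma-7)}M\ \text{ if }A=2 .
$$
We claim that, for some $w$ with $0\leq w\leq\min\{\frac14,2\eta\}$,
\begin{equation}\label{combined}
(1-\tau)h\leq\frac{A+\tau}2u+\eta\bar\zeta+w\Big(\epsilon+\frac14|G^\perp|^2\Big)+\frac{n+1-\tau}2m .
\end{equation}
In alternative (c), multiply by $(1-\tau)/(2\gamma+1)$. This gives \eqref{combined} with $w=\gamma(\gamma-1)/(4\gamma^2-1)$. Indeed $w\leq\frac14\leq\frac\tau2$, and $w\leq2\eta$ because
$$
(2\gamma-1)w\leq\frac{\gamma-1}2\leq\gamma-\frac32\leq(2\gamma-1)2\eta .
$$
In the other alternatives, add $w_1$ times \eqref{I} to $w_2$ times (a) or (b), with the following weights.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|cc}
&w_1&w_2\\ \hline
\text{(a), }A=0&1/(4\gamma-1)&2\eta\\
\text{(a), }A=2&(\gamma-1)(4\gamma-6)/M&(\gamma-1)(4\gamma-7)/M\\
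\text{(b)}&29/46&15/46
\end{array}
$$
In each row $w_1+w_2=1-\tau$ and $w_2\leq\frac12$, which takes care of $h$ and $m$. The coefficient of $\bar\zeta$ is $\eta$. That of $u$ is $(A+\tau)/2$ in the first two rows, and $\frac{131}{138}<\frac{47}{46}$ in the last. Finally $w=w_1/(A+1)\leq\frac14$. The condition $w\leq2\eta$ reads $4\gamma^2-9\gamma+3\geq0$ in the first row, $8\gamma^2-35\gamma+36\geq0$ in the second (where $\gamma\geq3$), and $29\leq30$ in the third. The claim follows.

By Lemmas \ref{lattice} and \ref{first},
\begin{gather*}
|W^\perp|^2=\tfrac e2+|\kappa|^2\leq\tfrac43(n-2)m+\tfrac76e,\\
|G^\perp|^2\leq|\Lambda^\perp|^2+4(4n-1-A)m+10e .
\end{gather*}
Substituting these, \eqref{zeta} and \eqref{combined} in the definition of $\Phi_\tau$, we arrive at
$$
\Phi_\tau\geq\frac{2\eta-w}4|\Lambda^\perp|^2+\Big(\frac{1-\eta}2-w\Big)\epsilon+\frac{11}{48}e+\frac{4n+1-3A}{12}m .
$$
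Every term is non-negative, since $n\geq2$ when $A=2$.
\end{proof}

We now turn to fibrations that need not have a global involution.

\begin{theorem}\label{double}
Inequality \eqref{ine} holds for a double fibration $f$ of type $(g,\gamma)$ in each of the following cases:
\begin{enumerate}
\item $f$ is semistable;
\item $g\geq4\gamma+1$.
\end{enumerate}
\end{theorem}

\begin{proof}
As observed in \cite{CS}, a semistable double fibration becomes a double cover fibration with the same slope after a base change. This gives (1). In (2), by \cite{CS} we may assume that $g=4\gamma+1$ and that $f$ is not a double cover fibration of type $(g,\gamma)$. For $\gamma=1$ the general fiber is neither hyperelliptic nor trigonal, by Castelnuovo--Severi, so $\mathrm s(f)\geq4$ by \cite{K}. Let $\gamma\geq2$.

The geometric generic fiber has at least two involutions $\iota_1,\iota_2$ with quotient of genus $\gamma$. Each has $g+3$ fixed points. If they generate a dihedral group of order $2k$, the Hurwitz formula gives $2g-2\geq-4k+k(g+3)$. So $k=2$, the quotient by the group is rational, and $\iota_1\iota_2$ acts freely. A third such involution would give a group of order $8$ and $2g-2\geq-16+3(g+3)$, which is false. Hence $\iota_1\iota_2$ is Galois invariant, and so extends to $X$. It makes $f$ a double cover fibration of type $(g,2\gamma+1)$ with hyperelliptic quotient. We apply sections \ref{red} and \ref{hyp} to this structure, for which $n=2\gamma$, $r=0$ and $A=2n+3$.

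The quadratic form $(Q,d)\mapsto\disc Q$ on $\GG$ has no non-trivial zero over $\mathbb C(P)$. Otherwise, as in Lemma \ref{dichotomy}, the extension $\mathbb C(X)/\mathbb C(P)$ would be Galois and $\iota_1$ would be global. So its zero divisor in the bundle of lines $\mathbb P(\GG)$ is the sum of an irreducible surface $S$, of degree $2$ over $P$, and the pullback of a divisor $V$ on $P$.

At the general point of a curve in $P$, write $Y_1$ as $w^2=\varphi$, and let $\rho=\rho_0+\rho_1w$. In suitable coordinates $(\lambda,d)$ on $\GG$, the form is $\rho_1^2d^2-4\rho_0d\lambda+4\varphi\lambda^2$. It vanishes identically along the curve only if $w^2$ divides $\rho$. Therefore $V$ is supported on $C$, and $\Lambda'=\Lambda-V$ satisfies $\Lambda'^2\leq\Lambda^2$.

Let $\Xi=2c_1(\OO_{\mathbb P(\GG)}(1))-G$. Then $\Xi^2=\Delta(\GG)$ and $S\equiv\Xi+\Lambda'$. On $S$, the class $\Xi-\Lambda'$ is orthogonal to every class coming from $P$. The index theorem gives
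$$
0\geq(\Xi-\Lambda')^2\cdot S=2\big(\Delta(\GG)-\Lambda'^2\big).
$$
By Lemma \ref{conics}, $G^2-4\epsilon\leq\Lambda^2=-|\Lambda^\perp|^2$. With \eqref{Gsquare} and \eqref{L}, this becomes
$$
8(n+2)(h-y)\leq4\epsilon+16nm+8e=4\epsilon+32\delta .
$$
In Lemma \ref{Phi} take $\tau=-(n+1)$, so that $N=3\gamma+1=g-\gamma$ and $\eta\geq0$. By \eqref{zeta} we obtain $\Phi_\tau\geq(n+2)(y-h)+4\delta+\epsilon/2\geq0$.
\end{proof}

For $g\leq4\gamma$, our argument does not reach double fibrations that are not semistable and have no global involution of the given type. We do not know whether \eqref{ine} can fail for them.

\section{Examples}\label{examples}

Two constructions suffice to attain all the bounds. The first is a special case of an example of Barja (see \cite[Section 4]{CS}), arranged so as to carry three involutions.

\begin{example}
Fix $g\geq2$ and $0\leq q\leq g/2$. Let $\varphi_1\varphi_2$ be a binary form of degree $2q+2$ with simple roots, where $\varphi_1$ has degree $1$ if $g$ is even and degree $0$ if $g$ is odd. Let $\Gamma_q\to\mathbb P^1$ be the double cover branched at its roots. Take a general form $\psi$ of bidegree $(g+1-2q,2)$ on $\mathbb P^1\times B$, with $B=\mathbb P^1$. The square root of $\varphi_1\psi$ defines a double cover $X$ of $\Gamma_q\times B$, branched along the pullback of $\psi=0$, which is smooth. The fibration $f\colon X\to B$ is relatively minimal of genus $g$, and the double cover formulas give
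$$
\omega_f^2=4(g-1),\qquad\chi_f=g-q .
$$
The square roots of $\varphi_1\varphi_2$, $\varphi_1\psi$ and $\varphi_2\psi$ define three quotients of $X$ by involutions. Their fibers have genera
$$
q,\qquad\lfloor g/2\rfloor-q,\qquad\lceil g/2\rceil .
$$
For $g\geq4\gamma+1$, take $q=\gamma$. For $2\gamma\leq g\leq4\gamma$, take $q=\lfloor g/2\rfloor-\gamma$, so that $g-q=\gamma+\lceil g/2\rceil$. For $g=2\gamma-1$, take $q=0$. This gives equality in \eqref{ine} for all types other than $g=4\gamma$ and $g=4\gamma-2\geq10$.
\end{example}

\begin{example}
Let $A\in\{0,2\}$ and $b=\gamma-A\geq1$, so that $r=\gamma+b+1$ is odd. On the Hirzebruch surface $\mathbb F_2\to\mathbb P^1$, let $S_0$ be the negative section and $S_\infty\sim S_0+2\Gamma$ a section disjoint from it. Call $x_0$ and $x_\infty$ their equations. Put $W=(\gamma+1)S_\infty+2(b-1)\Gamma$, and let $\pi\colon Y\to\mathbb F_2$ be the double cover
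$$
w^2+\varphi w+x_\infty\psi=0,
$$
where $\varphi\in H^0(W)$ and $\psi\in H^0(2W-S_\infty)$ are general. Both linear systems are free, and $\varphi$, $\psi$ have no common zero on $S_\infty$. So $Y$ and $\pi^*S_0$ are smooth. Let $H=\pi^*(S_\infty-\Gamma)$. The fibration $Y\to\mathbb P^1$ is relatively minimal of genus $\gamma$, with
$$
K=nH+h\Gamma,\qquad h=\gamma+2b-1,\qquad\delta=0 .
$$

The curve $\pi^*S_\infty$ splits into the section $T=\{x_\infty=w=0\}$ and its conjugate $T'$. The sections $x_0^{b-1}w$ and $x_\infty H^0((r-2)S_\infty)$ generate the ideal of $T$, so the system $|(r-1)\pi^*S_\infty-T|$ is free. For a general member $R'$, the curve $R=R'+T'+\pi^*S_0$ has at most nodes. It belongs to $|2L|$, where
$$
L=T'+\tfrac{r-1}2\,\pi^*S_\infty-\Gamma .
$$
Since $K+L$ is nef on the fibers, the minimal resolution of the associated double cover is a double cover fibration $f$ of type $(4\gamma-A,\gamma)$.

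From $H\cdot T'=1$ and $T'^2=-K\cdot T'$ we find $y=(r-2)/2$ and $z=h+\gamma$. Formulas \eqref{invariants}, which with this $H$ remain valid for $\gamma=1$, give
$$
\begin{array}{lll}
\omega_f^2=8(4\gamma-1)(2\gamma-1),&\chi_f=\gamma(12\gamma-5)&\text{if }g=4\gamma,\\[1mm]
\omega_f^2=8(8\gamma^2-20\gamma+11),&\chi_f=12\gamma^2-25\gamma+8&\text{if }g=4\gamma-2 .
\end{array}
$$
In both cases \eqref{ine} is an equality. For instance, in type $(8,2)$ the slope is $84/19$, whereas $4(g-1)/(g-\gamma)=14/3$.
\end{example}

\end{document}
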